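\documentclass[12pt,fleqn]{article}
\usepackage{amsmath}
\renewcommand{\d}{{\mathrm d}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\thispagestyle{empty}
\begin{center}
{\Large \bf There Is Only One Frame-Independent Way to Run the Coupling
in the Dipole Approach to the BFKL Equation} \\
\vspace*{2cm} {\bf ABSTRACT}
\end{center}
We prove that a dipole splitting kernel gives an onium-onium amplitude
independent of the Lorentz frame only if it is a constant multiple of the
``triumvirate'' kernel of Braun, Levin and Balitsky. This holds for any
beta function, both exactly and order by order. It excludes the
Anderson-Ross-Sotiropoulos, Kovchegov-Weigert, parent dipole and smallest
dipole prescriptions. In an asymptotically free theory it also excludes every
kernel that is the square of an emission amplitude. We evaluate the surviving
kernel in impact parameter space through order $\alpha_s^3$ and find a
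dilogarithm which is absent from Balitsky's closed formula.

\newpage
\setcounter{page}{1}

Since the work of Lipatov \cite{lip} it has been known that the solutions of
the BFKL equation \cite{bfkl} change qualitatively when the coupling runs. The
leading logarithmic approximation does not say how it should run. In the
dipole approach \cite{dipole} the amplitude $N(x,y)$ for a dipole with ends at
the transverse points $x,y$ evolves in rapidity according to
\begin{equation}
\frac{\partial N(x,y)}{\partial Y}=HN\equiv\int\d^2z\,M(x,y;z)\,
\big[N(x,z)+N(z,y)-N(x,y)\big].
\label{evol}
\end{equation}
With $r=x-y$, $r_1=z-x$ and $r_2=z-y$, the kernel at fixed coupling is
\begin{equation}
M_0=\frac{\alpha_sN_c}{2\pi^2}\,\frac{r^2}{r_1^2r_2^2}.
\label{M0}
\end{equation}
A prescription for the running is a choice of the splitting rate $M$. The same
function then enters the generating functional of the cascade and the
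nonlinear Balitsky-Kovchegov equation.

Anderson, Ross and Sotiropoulos \cite{ars} made this choice by attaching
$g(k^2)$ to the amplitude for emitting a gluon of transverse momentum $k$, and
squaring in a Borel representation. Earlier, Braun \cite{braun} and Levin
\cite{levin} had proposed a ratio of three couplings, now called the
triumvirate, as an ansatz which satisfies the bootstrap condition. Chains of
quark bubbles were later summed in refs.\cite{bal,kw,gardi}. The triumvirate
was recovered from them in the linear equation \cite{kw2}, and Braun wrote it
in impact parameter space \cite{braun2}. The complete next-to-leading kernel
\cite{bc} and the non-conformal part of the planar three-loop kernel
\cite{three} are now also available.

These calculations have not singled out one function $M$. They contain
two-parton states, and the part of these that is absorbed into $M$ depends on
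a choice of subtraction point. Balitsky \cite{bal} and Kovchegov and Weigert
\cite{kw} chose differently, and their splitting kernels have appreciably
different solutions \cite{ak}. The collinear limits favour either Balitsky's
kernel or the coupling of the smallest dipole \cite{beuf}, and a further
alternative is advocated in refs.\cite{klsz,abls}.

In this letter we show that Lorentz invariance removes the ambiguity. The
rapidity interval in onium-onium scattering can be divided between the two
cascades at will, and at fixed coupling the one-Pomeron amplitude does not
depend on the division \cite{frame}. We ask which kernels keep this property
when the coupling runs, and we make no ansatz for $M$. The idea of fixing an
emission rate by boost invariance comes from toy models with zero or one
transverse dimension \cite{toy}, where it governs the dependence on the number
of dipoles. Here it fixes the dependence on the transverse coordinates. The
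kernel that emerges is that of refs.\cite{braun,levin,bal,braun2}. The new
results are its uniqueness, the consequences of this, and its explicit form at
order $\alpha_s^3$.

We write $\int_k=\int\d^2k/(2\pi)^2$ and
\begin{equation}
f(k)=\frac{1}{\eta(k)}=\frac{\alpha_s(k^2)}{k^2},\qquad
F(x)=\int_kf(k)\,e^{ik\cdot x}.
\end{equation}
Only differences of $F$ occur, and these are infrared finite. Up to a
constant, two dipoles $(x,y)$ and $(u,v)$ scatter by two-gluon exchange with
the amplitude
\begin{equation}
\Sigma=\big[F(x-u)-F(x-v)-F(y-u)+F(y-v)\big]^2.
\label{born}
\end{equation}
If they are evolved through rapidities $Y_1$ and $Y_2$, this becomes
$\exp(Y_1H_{xy}+Y_2H_{uv})\Sigma$. The two operators commute, so the expansion
of the amplitude in $Y_1,Y_2$ depends only on $Y_1+Y_2$ precisely when
\begin{equation}
H_{xy}\Sigma=H_{uv}\Sigma.
\label{frame}
\end{equation}
We call a kernel frame independent if eq.(\ref{frame}) holds after integration
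with arbitrary smooth, rapidly decreasing dipole distributions. Our main
result concerns a wide class of admissible kernels, defined below.

{\it An admissible kernel is frame independent if and only if it is a constant
multiple of}
\begin{equation}
M_*(x,y;z)=-N_c\,\eta(-i\nabla_z)\,\big[F(z-x)-F(z-y)\big]^2.
\label{Mstar}
\end{equation}
At fixed coupling $\eta=-\nabla^2/\alpha_s$ and $F=-(\alpha_s/4\pi)\ln x^2$,
so that $M_*=M_0$ for $z\neq x,y$. Matching to eq.(\ref{M0}) therefore sets
the constant to unity.

We first state the assumptions. Throughout, $\epsilon>0$ is arbitrarily small
and constants may depend on it. The coupling is any smooth, positive, bounded
function of $k^2\geq0$ such that
\begin{equation}
|\partial^n\eta(k)|\leq C_n|k|^{2-n+\epsilon},\qquad |k|\geq1,\quad
n=0,1,2,\dots
\label{symbol}
\end{equation}
This allows running to any number of loops with any smooth freezing in the
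infrared. The kernel is real, symmetric in $x,y$ and invariant under
translations and rotations. With $\bar x=(x+y)/2$, we describe it by
\begin{align}
m(r,p)&=\int\d^2z\,M\,\Big[\cos p\cdot(z-\bar x)-\cos\frac{p\cdot r}{2}\Big]
\nonumber\\
&=-2\int\d^2z\,M\,\sin\frac{p\cdot r_1}{2}\,\sin\frac{p\cdot r_2}{2}.
\label{mdef}
\end{align}
This is the Fourier transform of $M$ in $z$, with the virtual corrections
included as contact terms at $z=x,y$. It is rotation invariant, and even in $r$
and in $p$. We call the kernel admissible if $m$ is continuous, $m(r,0)=0$, and
\begin{align}
|m(r,p)|&\leq C(1+|p|)^\epsilon(1+|r|)^\epsilon,\label{b1}\\
|m(r,p)|&\leq C_P|r|^{2-\epsilon}\qquad(|p|\leq P).\label{b2}
\end{align}
The second bound expresses colour transparency.

For $M_0$ the modulus of the integrand in eq.(\ref{mdef}) has an integral
bounded by a multiple of $J(|p||r|)$, where $J(t)\sim t^2\ln(1/t)$ at small $t$
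and $J(t)\sim\ln t$ at large $t$. Consequently {\it every continuous kernel
bounded by $M_0$ times a polynomial in $|\ln r^2|$, $|\ln r_1^2|$ and
$|\ln r_2^2|$ is admissible}. The transform of eq.(\ref{Mstar}) is
\begin{equation}
m_*(r,p)=4N_c\,\eta(p)\int_kf(k)f(p-k)\,
\sin\frac{k\cdot r}{2}\,\sin\frac{(p-k)\cdot r}{2}.
\label{mstar}
\end{equation}
The same integral gives $|m_*|\leq CJ(|p||r|)/\alpha_s(p^2)$, so $M_*$ is
admissible too.

It is convenient to transform in $r$ as well, and to define
\begin{equation}
T(p;k)=D(k,p-k)=\int\d^2r\,m(r,p)\,e^{-i(k-p/2)\cdot r}.
\label{Tdef}
\end{equation}
This is a distribution in $k$ which depends continuously on $p$. It obeys
$T(p;k)=T(p;p-k)=T(-p;-k)$ and $T(0;k)=0$. For a function $\Phi$ we write
\begin{equation}
T\Phi(p)=\int_kT(p;k)\Phi(k)=\int\d^2r\,m(r,p)\,e^{ip\cdot r/2}\,\hat\Phi(r),
\label{TPhi}
\end{equation}
where $\hat\Phi(r)=\int_k\Phi(k)e^{-ik\cdot r}$. A constant added to $\Phi$ has
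no effect, since $m(0,p)=0$. For $k_1,k_2\neq0$, eq.(\ref{mstar}) gives the
triumvirate
\begin{equation}
D_*(k_1,k_2)=2N_c\,f(k_1)f(k_2)\,\eta(k_1+k_2).
\label{Dstar}
\end{equation}

We now put eq.(\ref{frame}) into momentum space. With $q=k_1+k_2$, let
\[
E(x,y)=-(e^{ik_1\cdot x}-e^{ik_1\cdot y})(e^{ik_2\cdot x}-e^{ik_2\cdot y}),
\]
so that $\Sigma=\int_{k_1}\int_{k_2}f(k_1)f(k_2)E(x,y)E^*(u,v)$. Insert $E$ into
eq.(\ref{evol}) and average the integrand over $z\to x+y-z$, which leaves $M$
unchanged. The result is
\begin{equation}
HE=2e^{iq\cdot\bar x}\Big[\cos\frac{k_2\cdot r}{2}\,m(r,k_1)
+\cos\frac{k_1\cdot r}{2}\,m(r,k_2)-m(r,q)\Big].
\label{HE}
\end{equation}
At momentum transfer $q$, an even distribution $\rho(r)$ of dipoles has the
impact factor
\[
\Phi(k)=\int\d^2r\,\rho(r)\Big[\cos\Big(k-\frac q2\Big)\cdot r
-\cos\frac{q\cdot r}{2}\Big],
\]
which obeys $\Phi(k)=\Phi(q-k)$ and $\Phi(0)=0$. Integrating $H_{xy}\Sigma$ with
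two such distributions gives, up to a constant,
\begin{equation}
I_q(\Phi,\Phi')=\int_k\Phi'(k)f(k)f(q-k)
\big[T\Phi(k)+T\Phi(q-k)-T\Phi(q)\big].
\label{Iq}
\end{equation}
Frame independence is thus the statement that
\begin{equation}
I_q(\Phi,\Phi')=I_q(\Phi',\Phi)
\label{sym}
\end{equation}
for all $q$. The condition is bilinear, so $\rho$ may have either sign. Hence we
may use any smooth $\Phi$ of compact support which is symmetric under
$k\to q-k$ and vanishes near $0$ and $q$.

That $M_*$ satisfies eq.(\ref{sym}) is essentially the known symmetry of the
kernel of ref.\cite{braun}, and is quickly checked. From eq.(\ref{mstar}),
\[
T_*\Phi(p)=N_c\,\eta(p)\int_\ell f(\ell)f(p-\ell)
\big[\Phi(\ell)+\Phi(p-\ell)-\Phi(p)\big].
\]
Insert this into eq.(\ref{Iq}) and symmetrize in three momenta with
$k_1+k_2+k_3=q$. With a subscript $i$ denoting the argument $k_i$, and
$\langle\Phi\rangle=\int_kf(k)f(q-k)\Phi(k)$, we get
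\begin{equation}
I_q=\frac{2N_c}{3}\int_{k_1}\int_{k_2}f_1f_2f_3
\Big[\sum_{i\neq j}\Phi'_i\Phi_j-\sum_i\Phi'_i\Phi_i\Big]
-2N_c\,\eta(q)\langle\Phi\rangle\langle\Phi'\rangle.
\label{suff}
\end{equation}
The integrals converge, the last term is absent at $q=0$, and the expression is
symmetric.

The converse cannot be read off by comparing terms, because the Pomeron is even
under the interchange of its two gluons and eq.(\ref{sym}) mixes direct and
crossed contributions. Our method is to take one onium very small. This reduces
the unknown kernel to one function of one variable, which forward scattering
then determines.

Let $\chi$ be a smooth radial function supported in $1<|k|<2$, with
$\int_k\chi=1$, and put $\chi_\Lambda(k)=\Lambda^{-2}\chi(k/\Lambda)$. For the
small onium we take
\[
h_{\Lambda,q}(k)=\eta(k)\,\eta(q-k)\,\chi_\Lambda(k-q/2),
\]
with $\Lambda$ large. The other onium has a fixed $\Phi$ of compact support, as
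above. With $k_1=k$, $k_2=q-k$ and $h=h_{\Lambda,q}$, eq.(\ref{sym}) reads
\begin{align}
T\Phi(q)={}&2\int_k\chi_\Lambda(k-q/2)\,T\Phi(k)\nonumber\\
&+\int_k\Phi(k)f_1f_2\big[Th(q)-Th(k_1)-Th(k_2)\big].
\label{exact}
\end{align}

The $q$ dependence of the small onium can be dropped from the right hand side.
In the first term, $|T\Phi(k)|\leq C(1+|k|)^\epsilon$ by eq.(\ref{b1}), so
replacing $\chi_\Lambda(k-q/2)$ by $\chi_\Lambda(k)$ costs
$O(\Lambda^{\epsilon-1})$. In the second, eq.(\ref{symbol}) shows that
$h_{\Lambda,q}-h_{\Lambda,0}$ is $O(\Lambda^{1+2\epsilon})$, that it is
supported at $|k|\sim\Lambda$, and that each derivative brings a factor
$1/\Lambda$. Its Fourier transform is therefore bounded by
$C_n\Lambda^{3+2\epsilon}(1+\Lambda|r|)^{-n}$ for every $n$. By
eqs.(\ref{b2}) and (\ref{TPhi}),
\[
Th_{\Lambda,q}(p)=c_\Lambda(p)+O(\Lambda^{3\epsilon-1}),\qquad
c_\Lambda\equiv Th_{\Lambda,0}.
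\]
The function $c_\Lambda$ is continuous and radial, and $c_\Lambda(0)=0$. Both
estimates are uniform for bounded $p$ and $q$.

Next apply eq.(\ref{exact}) at $q=0$ to the even part of $\Phi$. The left hand
side vanishes. Since $\chi_\Lambda$ and $c_\Lambda$ are even and
$T(-p;-k)=T(p;k)$, we obtain the exact relation
\[
\int_k\chi_\Lambda\,T\Phi=\int_k\Phi\,f^2c_\Lambda.
\]
We use this to eliminate the first term of eq.(\ref{exact}) at general $q$. In
terms of $\kappa_\Lambda=fc_\Lambda$ the outcome is
\begin{equation}
D=\lim_{\Lambda\to\infty}D[\kappa_\Lambda],\qquad
D[\kappa]\equiv f_1f_2\,\eta(q)\kappa(q)+(f_1-f_2)(\kappa_1-\kappa_2),
\label{limit}
\end{equation}
as distributions in $k_1,k_2\neq0$. The restriction to symmetric $\Phi$ has lost
nothing here, because both sides are symmetric in $k_1,k_2$.

The limit is itself of the form $D[\kappa]$. To see this, note that
\[
\eta_1\eta_2D[\kappa_\Lambda]=c_\Lambda(k_1+k_2)
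+(\eta_2-\eta_1)(\kappa_{\Lambda,1}-\kappa_{\Lambda,2}).
\]
Let $\partial$ be the derivative along a fixed axis. Apply
$\partial_{k_1}-\partial_{k_2}$, which removes the first term. Then integrate
over $k_2$ against an odd test function $\theta$, supported away from the
origin, with $\int\theta\,\partial\eta=1$. All terms even in $k_2$ drop out, and
what remains is
\[
-\kappa_\Lambda(k_1)+a_\Lambda+a'_\Lambda\,\eta(k_1),\qquad
a_\Lambda=\int\theta\,\partial c_\Lambda,\quad
a'_\Lambda=-\int\theta\,\partial\kappa_\Lambda.
\]
So $\kappa_\Lambda-a_\Lambda-a'_\Lambda\eta$ converges as a distribution on
$k\neq0$. By linearity $D[a_\Lambda+a'_\Lambda\eta]$ also converges, and since it
lies in a fixed space of dimension at most two, so does its limit. Hence
$D=D[\kappa]$ for $k_1,k_2,q\neq0$, with some radial distribution $\kappa$
defined away from the origin.

It remains to find $\kappa$. At $q=0$, eq.(\ref{sym}) says that
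\begin{equation}
\eta(k')^2\big[T(k;k')+T(k;-k')\big]=\eta(k)^2\big[T(k';k)+T(k';-k)\big].
\label{forward}
\end{equation}
Put $c=\eta\kappa$, and let primes denote the argument $k'$. For $D[\kappa]$,
with $\ell=k-k'$,
\[
\eta'^2\,T(k;k')=\eta'f(\ell)\,c+\big[1-\eta'f(\ell)\big]
\big[c'-\eta'\kappa(\ell)\big].
\]
The part of this which is antisymmetric in $k,k'$ factorizes, and
eq.(\ref{forward}) becomes
\begin{equation}
\sum_{\ell=k\pm k'}\big[(\eta+\eta')f(\ell)-1\big]
\big[c-c'-(\eta-\eta')\kappa(\ell)\big]=0,
\label{funct}
\end{equation}
valid whenever $k$, $k'$ and $k\pm k'$ are nonzero.

This equation first shows that $\kappa$ is smooth. Let $k$ vary near a point
$k_0\neq0$, and integrate over $k'$ with a nonnegative test function supported
close to $k_0$ but not at it. The coefficient of $c(k)$ is smooth, and it is
positive because $f(k-k')$ is large. In all the other terms $\kappa$ is
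integrated against a test function which depends smoothly on $k$. Thus $c$ is
smooth near $k_0$.

Now take $k'$ parallel to $k$ and let $\ell=|k|-|k'|\to0^+$. The term with $k+k'$
in eq.(\ref{funct}) is $O(\ell)$, while the first bracket of the other term
grows like $1/\ell^2$. Regarding all functions as functions of the modulus, we
find
\begin{equation}
c(k)-c(k-\ell)=\big[\eta(k)-\eta(k-\ell)\big]\kappa(\ell)+O(\ell^3).
\end{equation}
Choosing $k$ with $\d\eta/\d k\neq0$ shows that $\kappa(\ell)$ has a finite limit
$\kappa_0$. The same equation then gives $\d c/\d k=\kappa_0\,\d\eta/\d k$ for
every $k$, so that $\kappa=\kappa_0+{\rm const}\times f$. The constant vanishes
because $\kappa$ is finite at the origin. Therefore $D=\lambda D_*$ for
$k_1,k_2,q\neq0$, with $\lambda=\kappa_0/2N_c$.

Only contact terms are left. At fixed $p\neq0$, the difference $T-\lambda T_*$
is supported at $k=0$ and $k=p$. Hence
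\[
m-\lambda m_*=P(r)\,e^{ip\cdot r/2}+P(-r)\,e^{-ip\cdot r/2}
\]
for some polynomial $P$. By eq.(\ref{b1}) $P$ is constant, and by eq.(\ref{b2})
it is zero. So $m=\lambda m_*$, which completes the proof.

The result also holds order by order, with no infrared regularization of the
coupling. Expand $M$ and $\Sigma$ in $\alpha_s(Q^2)$ at a reference scale $Q$,
and suppose that each coefficient of $M$ is admissible. The coefficients of
$M_*$ are admissible, since they differ from the lowest order of
eq.(\ref{mstar}) only by logarithms, and eq.(\ref{suff}) holds at every order.
If $M$ is frame independent, the first nonzero coefficient of $M-M_*$ satisfies
eq.(\ref{sym}) at fixed coupling. By what we have just proved it is a multiple
of $M_0$, and so it can be absorbed into the normalization of $M_*$. By
induction $M=\lambda M_*$, where $\lambda$ is a power series in $\alpha_s(Q^2)$
with constant coefficients.

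In particular the Borel transform of the kernel is fixed. For one-loop running,
with $\beta_0=(11N_c-2N_f)/12\pi$ and $b$ conjugate to $1/\alpha_s(Q^2)$,
partial fractions in eq.(\ref{Dstar}) give
\begin{equation}
\tilde D_*(b)=\frac{2N_c\,q^2}{k_1^2k_2^2\,\ln(k_1^2/k_2^2)}
\left[\Big(\frac{k_1^2}{Q^2}\Big)^{-b\beta_0}\ln\frac{k_1^2}{q^2}
-\Big(\frac{k_2^2}{Q^2}\Big)^{-b\beta_0}\ln\frac{k_2^2}{q^2}\right].
\end{equation}
This takes the place of the Borel kernel of ref.\cite{ars}.

One might hope to save another kernel by letting the coupling run differently
in the exchange. Suppose that $f_1f_2$ in $\Sigma$ is replaced by any positive,
smooth, symmetric and rotation invariant weight $w(k_1,k_2)$, and define
$f(k)=w(k,-k)^{1/2}$. For this extension we assume that $D$ is continuous at
nonzero arguments. We also assume a universal soft limit, meaning that
$\ell^2D(\ell,k)$ tends, locally uniformly, to a nonzero constant independent of
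$k$ as $\ell\to0$. Consider eq.(\ref{sym}) at $k_1'=k_1+\ell$, $k_2'=k_2-\ell$,
with $k_1\neq k_2$. The crossed terms stay bounded as $\ell\to0$. From
eq.(\ref{forward}),
\[
T(k_i';k_i)=T(k_i;k_i')\,\frac{f(k_i)^2}{f(k_i')^2}+O(1),
\]
and so frame independence requires
\begin{equation}
\sum_{i=1,2}T(k_i;k_i')\left[w(k_1,k_2)
-w(k_1',k_2')\,\frac{f(k_i)^2}{f(k_i')^2}\right]=O(1).
\end{equation}
The term of order $1/|\ell|$ is proportional to the derivative of
$\ln(w/f_1f_2)$ along $\ell$ at fixed $q$, and it must vanish. Thus $w=f_1f_2$
up to a function of $q$, which cancels from eq.(\ref{sym}). Provided that
$k^2f(k)$ is a coupling of the kind assumed above, we are back in the case
already solved.

We turn to kernels which are squares of emission amplitudes,
\[
M=\sum_i\big[A_i(z-x)-A_i(z-y)\big]^2,
\]
with real $A_i$ whose Fourier transform $\hat A$ is continuous in norm for
$k\neq0$. The kernel of ref.\cite{ars} is of this type, and it is the form
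needed for a Langevin equation with local noise. Parseval's formula in
eq.(\ref{mdef}) gives
\[
D(k,-k')=\|\hat A(k)-\hat A(k')\|^2,
\]
so that $\sqrt D$ obeys the triangle inequality. If $M$ is nonzero and frame
independent, then $D=\lambda D_*$ with $\lambda>0$. For the three points $K-k$,
$K$ and $K+k$ the inequality becomes
\[
\sqrt{\eta(2k)}\leq\sqrt{\eta(k)}\left[\sqrt{\frac{\eta(K+k)}{\eta(K)}}
+\sqrt{\frac{\eta(K-k)}{\eta(K)}}\,\right].
\]
As $K\to\infty$ both ratios tend to unity, by eq.(\ref{symbol}) and the
boundedness of the coupling. We are left with
\begin{equation}
\alpha_s(4k^2)\geq\alpha_s(k^2)\qquad\mbox{for all }k.
\end{equation}
Hence {\it no nonzero admissible kernel of this type is frame independent in an
asymptotically free theory}. A loss of positivity was found for particular
prescriptions in ref.\cite{abls}. It now appears as an unavoidable consequence
of frame independence.

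To compare with the other prescriptions we need $M_*$ explicitly in impact
parameter space. We use a complex coordinate with $x=0$ and $y=1$, and choose
$Q=2e^{-\gamma_E}$. Let
\[
\alpha=\alpha_s(Q^2),\quad s=\beta_0\alpha,\quad l_i=\ln r_i^2,\quad
S=\frac{2\,r_1\cdot r_2}{r_1^2r_2^2}=2\,{\rm Re}\,\frac{1}{z(\bar z-1)},
\]
and $L=\ln(-\nabla^2/Q^2)$. The basic transform is
\begin{equation}
\int_k\frac{e^{ik\cdot r_1}}{k^2}\Big(\frac{k^2}{Q^2}\Big)^{-t}
=\frac{1}{4\pi}\Big(\frac{Q^2r_1^2}{4}\Big)^t\frac{\Gamma(-t)}{\Gamma(1+t)}
=-\frac{e^{tl_1}}{4\pi t}\big[1+O(t^3)\big].
\label{FT}
\end{equation}
For one-loop running it gives $F(r_1)=-(\alpha/4\pi)G(l_1)+{\rm const}$, where
$G(l)=l+sl^2/2+s^2l^3/3+O(s^3)$. Therefore
\begin{equation}
M_*=\frac{N_c\alpha}{16\pi^2}\,\nabla^2(1+sL)\big[G(l_1)-G(l_2)\big]^2.
\label{Mexp}
\end{equation}
The terms without $L$ are evaluated with
\[
\nabla^2W(l_1,l_2)=\frac{4}{r_1^2}\frac{\partial^2W}{\partial l_1^2}
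+\frac{4}{r_2^2}\frac{\partial^2W}{\partial l_2^2}
+4S\frac{\partial^2W}{\partial l_1\partial l_2}.
\]
For the others we need, at $z\neq0,1$,
\begin{align}
\nabla^2L\,l_1^n&=-4n^2\,l_1^{n-1}/r_1^2\qquad(n=2,3),\label{t1}\\
\nabla^2L\,(l_1l_2)&=-4(l_1+l_2)S,\label{t2}\\
\nabla^2L\,(l_1^2l_2)&=-\frac{8l_1l_2+4l_2^2}{r_1^2}-(8l_1^2+4l_1l_2)S
-\frac{32\,B(z)\,{\rm Im}\,z}{r_1^2r_2^2},\label{t3}
\end{align}
where $B(z)={\rm Im}\,{\rm Li}_2(z)+\ln|z|\arg(1-z)$ is the Bloch-Wigner
dilogarithm.

Eq.(\ref{t1}) follows because $L$ acts on eq.(\ref{FT}) as
$-\partial/\partial t$. For the other two we start from $\nabla^2(l_1l_2)=4S$
and $\nabla^2(l_1^2l_2)=8l_2/r_1^2+8l_1S$. These have no contact terms, since
each logarithm vanishes where the other is singular. We then use
\[
Lg(z)=\lim_{\delta\to0}\left[-\frac1\pi\int_{|w-z|>\delta}
\frac{\d^2w\,g(w)}{|w-z|^2}-g(z)\ln\delta^2\right].
\]
Define
\[
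R(w)=\frac{z(\bar z-1)}{w(\bar w-1)|w-z|^2}
=\Big[\frac{1}{w-z}-\frac1w\Big]
\Big[\frac{1}{\bar w-\bar z}-\frac{1}{\bar w-1}\Big].
\]
The integrals required, over $|w-z|>\delta$ and as $\delta\to0$, are
\begin{align*}
\frac1\pi\int\d^2w\,R(w)&=l_1+l_2-\ln\delta^2,\\
\frac1\pi\int\d^2w\,R(w)\ln|w|^2
&=l_1^2+\tfrac12l_1l_2-l_1\ln\delta^2-2iB(z),\\
\frac1\pi\int\d^2w\,\frac{|z|^2\ln|w-1|^2}{|w|^2|w-z|^2}
&=l_1l_2+\tfrac12l_2^2-l_2\ln\delta^2.
\end{align*}
The first two are done term by term, averaging over circles about $w=0$, or
about $w=z$ for the double pole. The dilogarithm comes from the term
$1/[(w-z)(\bar w-1)]$. For $|z|<1$ and a large cutoff $\tau_{\max}$ on
$\tau=|w|^2$, this gives the radial integrals
\[
\int_1^{\tau_{\max}}\frac{\d\tau\,\ln\tau}{\tau-z}
+\int_0^{|z|^2}\frac{\d\tau\,\ln\tau}{z-\tau}
=\tfrac12\ln^2\tau_{\max}+2iB(z)-\tfrac12l_1l_2,
\]
and the result extends to all $z$ by analyticity. In the third integral the
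substitution $\xi=w/(z-w)$ turns the measure into $\d^2\xi/|\xi|^2$. The angular
average of the logarithm is then
$\max(\ln|\xi|^2+l_2,0)-\max(\ln|\xi|^2,0)$. These three integrals give
eqs.(\ref{t2}) and (\ref{t3}).

Beyond lowest order all the terms in $S$ cancel from eq.(\ref{Mexp}), and we
find
\begin{align}
M_*=\frac{N_c\alpha}{2\pi^2}\bigg\{&\frac{1}{r_1^2r_2^2}
+s\,(l_1-l_2)\Big(\frac{1}{r_1^2}-\frac{1}{r_2^2}\Big)\nonumber\\
&+s^2\Big[(l_1-l_2)\Big(\frac{l_1}{r_1^2}-\frac{l_2}{r_2^2}\Big)
+\frac{8B(z)\,{\rm Im}\,z}{r_1^2r_2^2}\Big]+O(s^3)\bigg\}.
\label{series}
\end{align}
The term of order $s$ is the one obtained from quark loops in ref.\cite{bal}.
Here it has been derived with no loop diagram in the kernel, which serves as a
check on the argument. It is absent from the parent dipole prescription. It
vanishes on the line $r_1^2=r_2^2$, where the relative correction to $M_0$ is
$s(l_1+{\rm const})$ for the kernels of refs.\cite{ars,kw}, and $s\min(l_1,0)$
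for the smallest dipole prescription. None of these four differs from $M_*$ by
a mere normalization, so each violates frame independence at order
$\beta_0\alpha_s^2$.

The kernel most often used in practice is Balitsky's closed formula
\cite{bal,ak},
\[
M_{\rm Bal}=\frac{N_c\alpha(r)}{2\pi^2}\left[\frac{r^2}{r_1^2r_2^2}
+\frac{1}{r_1^2}\Big(\frac{\alpha(r_1)}{\alpha(r_2)}-1\Big)
+\frac{1}{r_2^2}\Big(\frac{\alpha(r_2)}{\alpha(r_1)}-1\Big)\right],
\]
where $\alpha(r)=\alpha_s(4e^{-2\gamma_E}/r^2)$. Its expansion reproduces every
term of eq.(\ref{series}) except the dilogarithm. To this order a two-loop term
$\beta_1$ in the running only replaces $s$ by $s+\beta_1\alpha^2$ in both
kernels. Restoring general coordinates, with $\zeta=(z-x)/(y-x)$, we have for
any beta function
\begin{equation}
M_*=M_{\rm Bal}+\frac{4N_c\beta_0^2\alpha_s^3}{\pi^2}\,
\frac{r^2}{r_1^2r_2^2}\,B(\zeta)\,{\rm Im}\,\zeta+O(\alpha_s^4).
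\label{final}
\end{equation}
Thus $M_{\rm Bal}$ is itself frame dependent at order $\alpha_s^3$, and
eq.(\ref{final}) gives the term that repairs it. This term is positive, except
when the three points are collinear. For an equilateral splitting it is about
$7(\beta_0\alpha_s)^2$ times the leading kernel. For $|\zeta|\gg1$ it cancels a
logarithm in the angular average of $M_{\rm Bal}/M_0$, whose $s^2$ coefficient
changes from $2-2\ln|\zeta|^2$ to $6$.

Our result concerns one-Pomeron exchange built from the splitting of one dipole
into two and from two-gluon scattering. It does not constrain the terms of the
higher order QCD kernel with two or more integration points \cite{bc,three}.
Nor does it remove the frame dependence which arises in multiple scattering
when saturation of the wavefunctions is neglected \cite{frame}. Within the
dipole approach, however, no freedom is left. Once the function $\alpha_s(k^2)$
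in the exchange is given, including its behaviour in the infrared, the
splitting rate is determined at all dipole sizes.

\end{document}
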